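# Approximate representations of finite groups: stability for every singular value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gowers and Hatami proved that approximate representations of finite groups are stable in the Schatten $p$-norms for $1\le p\le2$. We show that for every map $f$ from a finite group to $U(n)$ there is one representation $\rho$ such that the whole singular value distribution of $f(x)-\rho(x)$ is dominated, up to absolute constants, by that of $f(xy)-f(x)f(y)$. This gives stability with a linear rate for all $0\le p\le\infty$ at once, including the non-convex range $p<1$ and the rank metric. We also prove the rank case over every field, and determine the optimal exponent in the Gowers–Hatami inverse theorem.

## 1. Introduction

Throughout, $G$ is a finite group and $\mathbb E$ is the average over independent uniform elements of $G$. For a matrix-valued function $f$ on $G$, put
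$$\partial f(x,y)=f(xy)-f(x)f(y).$$
The singular values of $A$ are $s_1(A)\ge s_2(A)\ge\cdots$. We write $\|A\|=s_1(A)$, $\|A\|_p^p=\sum_i s_i(A)^p$ and $\|A\|_0^0=\operatorname{rk}A$. When invertible matrices of different sizes are compared, the smaller is padded with an identity block. Except in Theorem B, representations are unitary and finite-dimensional.

### Previous results

**Stability.** Suppose $1\le p\le2$, $f:G\to U(n)$, and $\|\partial f(x,y)\|_p\le\varepsilon n^{1/p}$ for all $x,y$. Gowers and Hatami [GH, Theorem 6.12] found a representation of dimension $(1+O(\varepsilon^p))n$ that is everywhere within $O(\varepsilon)n^{1/p}$ of $f$. The operator norm case is due to Grove, Karcher and Ruh [GKR] and Kazhdan [K]. De Chiffre, Ozawa and Thom [DOT] extended these results to amenable groups and unitarily invariant norms, which covers $1\le p\le\infty$. Their method has since been adapted to compact groups [DT] and quantum groups [BMS]. Becker and Chapman [BC] proved an analogue for permutations.

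The unitary proofs average matrices, so they need convexity. For $0<p<1$, comparison with $p=1$ gives only $O_p(\varepsilon^p)$ in place of $O_p(\varepsilon)$, and for rank it gives nothing. Each fixed finite group is stable in the rank metric [MY, BBG], but with bounds depending on the group. Bachner [B, §2.2] points out that this does not give stability for the class of finite groups.

**The inverse theorem.** Suppose $\|f(x)\|\le1$ for all $x$, and
$$\|f\|_{U^2}^4:=\mathbb E_{xy^{-1}zw^{-1}=e}\operatorname{Tr}f(x)f(y)^*f(z)f(w)^*\ge cn,\qquad c>0. \tag{1}$$
By [GH, Theorem 5.6], there are a representation $P$ of dimension $m\in[\frac{c}{2-c}n,\frac{2-c}{c}n]$ and $n\times m$ partial unitaries $U,V$ (matrices with all singular values $1$) such that
$$|\mathbb E_x\langle f(x),VP(x)U^*\rangle|\ge\max\{(c/2)^2,(c/(2-c))^8\}\,m. \tag{2}$$
Here $\langle A,B\rangle=\operatorname{Tr}AB^*$. The tracial inverse theorem of [DOT] gives correlation of order $cn$ with $m=O(n/c)$, which is again of order $c^2m$ in the worst case. Gowers and Hatami ask for the correct exponent of $c$ [GH, §8.4].

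### New results

For $t\ge0$, let $N_t(A)$ be the number of singular values of $A$ exceeding $t$. Put
$$d_t(f,f')=\mathbb E_xN_t(f(x)-f'(x)),\qquad r_f(t)=\mathbb E_{x,y}N_t(\partial f(x,y)).$$

**Theorem A.** *There is an absolute constant $C$ such that for every finite group $G$ and every $f:G\to U(n)$ there is a representation $\rho:G\to U(m)$ with $0\le m-n\le C\,r_f(1/C)$ and*
$$d_{Ct}(f,\rho)\le C\,r_f(t)\qquad\text{for all }t\ge0.$$

Every representation $\rho$ satisfies $r_f(3t)\le3d_t(f,\rho)$. So Theorem A is optimal, up to the constant, for every $f$ at every scale.

**Corollary.** *With $C'=2C+1$, the same $\rho$ has the following properties.*

1. *For every $0\le p<\infty$: if $\|\partial f(x,y)\|_p^p\le\delta$ for all $x,y$, then $m-n\le C'^{\,1+p}\delta$ and $\|f(x)-\rho(x)\|_p^p\le C'^{\,1+p}\delta$ for all $x$.*
2. *If every $\partial f(x,y)$ is within $\varepsilon$ in operator norm of a matrix of rank at most $k$, then every $f(x)-\rho(x)$ is within $C'\varepsilon$ of a matrix of rank at most $C'k$.*

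Up to constants, the Gowers–Hatami stability theorem is the case $1\le p\le2$ of part 1, and the operator norm theorem for finite groups is the case $k=0$ of part 2. The range $0\le p<1$, the mixed statement in part 2, and the use of one representation for all of these are new.

**Theorem B.** *Let $\mathbb F$ be any field, let $f:G\to GL_n(\mathbb F)$, and put $r=\mathbb E\operatorname{rk}\partial f(x,y)$. There is a homomorphism $\rho:G\to GL_m(\mathbb F)$ with*
$$n\le m\le n+12r,\qquad \mathbb E_x\operatorname{rk}(f(x)-\rho(x))\le26r.$$
*If $\operatorname{rk}\partial f\le k$ everywhere, then $\operatorname{rk}(f(x)-\rho(x))\le53k$ for every $x$.*

Thus the class of finite groups is uniformly flexibly stable in the rank metric, in every characteristic.

**Theorem C.** *The right side of (2) can be replaced by $\max\{(c/2)^{3/2}m,\ cn/(2-c)\}$, with the same range of $m$. The exponent $3/2$ is optimal: for all integers $n,d\ge1$ and $c=1/d$, there are $G$ and $f:G\to U(n)$ satisfying (1) for which the left side of (2) is at most $c^{3/2}m$ for all $m,P,U,V$.*

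We treat only finite groups. The constant in Theorem A is not optimized, and it is larger than those of [GH] in their range.

**Methods and credit.** The main step, in §3, minimizes a log-determinant functional over positive definite functions. Such functions were used for stability by Shtern and in [DOT], and the proof of Theorem C refines the construction in [DOT]. Section 4 uses a matrix median in the style of the Maronna–Tyler scatter estimators; see [KP] for related rank statements. The iteration in §5 is modelled on Wolff's interpolation theorem [W]. Theorem B uses a submodularity argument of Harder–Narasimhan type.

## 2. Matrix facts

We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$.

**(F1)** $N_t(A)\le k$ if and only if $A$ is within $t$ of a matrix of rank at most $k$. Equivalently, $|Av|\le t|v|$ on a subspace of codimension at most $k$. Hence $N_{s+t}(A+B)$ and $N_{st}(AB)$ are both at most $N_s(A)+N_t(B)$. Also, $N_t(A-B)\le k$ implies $s_{i+k}(A)\le s_i(B)+t$.

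**(F2)** If $U,V$ are unitary, there is a unitary $U'$ with $\operatorname{rk}(U-U')\le N_t(U-V)$ and $\|U'-V\|\le t$. To get $U'V^*$, replace by $1$ the eigenvalues of $UV^*$ at distance more than $t$ from $1$.

**(F3)** For $t>0$, define $\Delta_t(A)\ge 0$ by $\Delta_t(A)^2=\sum_i\min(1,s_i(A)/t)^2$. By the Eckart–Young theorem,
$$\Delta_t(A)^2=\min_{A'}\big(\operatorname{rk}A'+t^{-2}\|A-A'\|_2^2\big).$$
So $\Delta_t$ is subadditive, and multiplication by a contraction does not increase it. Moreover $N_t(A)\le\Delta_t(A)^2$ and $\Delta_1(A)\le\|A\|_2$. If $\|A\|\le2$, then $\|A\|_2\le2\Delta_1(A)$.

## 3. The variational argument

**Proposition 1.** *Let $f:G\to U(n)$, $t>0$ and $\delta=\mathbb E\,\Delta_t(\partial f(x,y))^2$. There is a representation $\rho$ with $d_{9t}(f,\rho)\le C_1\delta$, where $C_1$ is absolute.*

*Proof.* We may assume $t\le1$, since $d_2$ vanishes identically.

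**Step 0: symmetrization** (compare [BC]). In each pair $\{x,x^{-1}\}$ with $x\ne x^{-1}$, keep one value of $f$ and replace the other by the adjoint of the kept value. If $x=x^{-1}$, round each eigenvalue of $f(x)$ to the nearer of $\pm1$. The resulting function $\tilde f$ satisfies
$$\Delta_t(\tilde f(x)-f(x))\le\Delta_t(1-f(x^{-1})f(x)).$$
Since
$$(1-f(x^{-1})f(x))f(y)=\partial f(x^{-1},xy)+f(x^{-1})\partial f(x,y),$$
we get $\mathbb E\Delta_t(\tilde f-f)^2\le4\delta$ and $\mathbb E\Delta_t(\partial\tilde f)^2\le49\delta$. So it suffices to assume $f(x^{-1})=f(x)^*$ and find $\rho$ with $d_{8t}(f,\rho)\lesssim\delta$.

**Step 1: the minimizer.** A function $\varphi:G\to M_n(\mathbb C)$ is *positive definite* if the block matrix $(\varphi(xy^{-1}))_{x,y}$ is positive semidefinite. Equivalently, $\varphi(g)=Z\pi(g)Z^*$ for some representation $\pi$ on a space $H$ and some $Z:H\to\mathbb C^n$.

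Fix $\lambda=10^{-3}$. For positive definite $\varphi$ with $S:=1-\varphi(e)>0$, put
$$\mathcal F(\varphi)=\mathbb E_g\log|\det(f(g)-\varphi(g))|-(1-\lambda)\log\det S+\lambda t\operatorname{Tr}S^{-1}.$$
Let $s$ be the least eigenvalue of $S$. Then $\|\varphi(g)\|\le1-s$, so $R_g=(f(g)-\varphi(g))^{-1}$ exists and has norm at most $1/s$. Hence $\mathcal F\ge n\log s+\lambda t/s$, which tends to infinity as $s\to0$. So $\mathcal F$ attains its minimum.

Fix a minimizer $\varphi=Z\pi Z^*$, with $H$ spanned by the ranges of the maps $\pi(g)Z^*$. Put $\Lambda=\lambda(1-tS^{-1})$. The derivative of $\mathcal F$ in a direction $\psi$ is
$$\operatorname{Tr}(1-\Lambda)S^{-1}\psi(e)-\operatorname{Re}\mathbb E_g\operatorname{Tr}R_g\psi(g). \tag{3}$$
It is nonnegative for every positive definite $\psi$. Varying $Z$ shows that it vanishes for $\psi=Y\pi Z^*+Z\pi Y^*$, for every $Y$. Since $R_{g^{-1}}=R_g^*$, this gives
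$$\mathbb E_gR_gZ\pi(g)=(1-\Lambda)S^{-1}Z. \tag{4}$$
Multiplying (4) by $Z^*$ gives $\|(1-\Lambda)S^{-1}(1-S)\|\le(1-s)/s$. On an eigenvector of $S$ with eigenvalue $s$, this forces $s=1$ or $s\ge t$. Therefore
$$S\ge t,\qquad0\le\Lambda\le\lambda.$$

**Step 2: Möbius coordinates.** Let $D=(1-Z^*Z)^{1/2}$, so that $S^{1/2}Z=ZD$. For $u\in U(n)$ and $g\in G$, define
$$h(u,g)=S^{1/2}(u-\varphi(g))^{-1}S^{1/2},$$
$$W(u,g)=h(u,g)S^{-1/2}Z\pi(g)D-Z=h(u,g)S^{-1/2}(Z\pi(g)-uZ)D^{-1}.$$
Expanding and using $S^{-1}Z=ZD^{-2}$ gives Hua's identity
$$(u-YZ^*)S^{-1}(u'-Y'Z^*)^*-(Y-uZ)D^{-2}(Y'-u'Z)^*=uu'^*-YY'^*.$$
With $Y=Z\pi(g)$ and $Y'=Z\pi(g')$, it becomes
$$1-W(u,g)W(u',g')^*=h(u,g)S^{-1/2}\big(uu'^*-\varphi(gg'^{-1})\big)S^{-1/2}h(u',g')^*. \tag{5}$$
In particular $WW^*+hh^*=1$ at each $(u,g)$. So $\|h\|\le1$ and $\|W\|<1$.

Let $h,W$ be the values at $(u,g)$ and $h',W'$ those at $(u',g)$. With $E=S^{-1/2}(u'-u)S^{-1/2}$, we have $h-h'=hEh'$ and $W-W'=hE(W'+Z)$. Since $S\ge t$, the $i$th singular value of either difference is at most $2\min(1,s_i(u-u')/t)$. Thus
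$$\|h-h'\|_2,\ \|W-W'\|_2\le2\Delta_t(u-u'). \tag{6}$$

Write $h[g],W[g]$ for the values at $(f(g),g)$. Write $h_{y,x},W_{y,x}$ for the values at $(f(y)f(x)^*,yx^{-1})$. Then $h_{x,y}=h_{y,x}^*$, and (4), (5), (6) give, respectively,
$$\mathbb E_gW[g]=-\Lambda Z, \tag{7}$$
$$1-W_{y,x}W_{z,x}^*=h_{y,x}\,h_{y,z}^{-1}\,h_{x,z}, \tag{8}$$
$$\mathbb E\|h_{y,x}-h[yx^{-1}]\|_2^2\le4\delta,\qquad\mathbb E\|W_{y,x}-W[yx^{-1}]\|_2^2\le4\delta. \tag{9}$$
Put $\omega^2=\mathbb E\|W_{y,x}\|_2^2$. We now bound each of $\omega^2$ and $\operatorname{Tr}\Lambda$ in terms of the other.

**Step 3: an inequality for triangles.** Let $\alpha(x;y,z)=\operatorname{Re}\operatorname{Tr}W_{y,x}W_{z,x}^*$. Fix $x,y,z$, and put $a=W_{y,x}$, $b=W_{z,x}$ and $M=1-ab^*$. By (8),
$$(1-aa^*)M^{-1}=h_{y,x}\big(h_{x,y}h_{x,z}^{-1}h_{y,z}\big)h_{y,x}^{-1},$$
and the bracket equals $1-W_{x,y}W_{z,y}^*$. Hence
$$\alpha(y;x,z)=n-\operatorname{Re}\operatorname{Tr}(1-aa^*)M^{-1}.$$
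Exchanging $y$ and $z$ and taking adjoints gives the same formula for $\alpha(z;x,y)$, with $bb^*$ in place of $aa^*$. Now $2-aa^*-bb^*=M+M^*-(a-b)(a-b)^*$, so
$$\alpha(y;x,z)+\alpha(z;x,y)=\big(n-\operatorname{Re}\operatorname{Tr}M^*M^{-1}\big)+\operatorname{Re}\operatorname{Tr}(a-b)(a-b)^*M^{-1}.$$

Since $\|ab^*\|<1$, we have $\langle Mv,v\rangle\ne0$ for $v\ne0$. So $M^*v=\mu Mv$ forces $|\mu|=1$, and the first term is nonnegative. Also $\|1-M\|\le1$ gives $M^{-1}+(M^{-1})^*\ge1$, so the second term is at least $\frac12\|a-b\|_2^2$. Adding $\alpha(x;y,z)=\operatorname{Re}\operatorname{Tr}ab^*$, we obtain
$$\alpha(x;y,z)+\alpha(y;x,z)+\alpha(z;x,y)\ge\tfrac12\big(\|a\|_2^2+\|b\|_2^2\big).$$
Average over $x,y,z$ and use (7) and (9):
$$\omega^2\le3\,\mathbb E_x\|\mathbb E_yW_{y,x}\|_2^2\le3\big(\|\Lambda\|_2+2\sqrt\delta\big)^2\le6\lambda\operatorname{Tr}\Lambda+24\delta. \tag{10}$$

**Step 4: the reverse inequality.** Let $v_{y,x}$ be the unitary polar factor of $h_{y,x}$, so that $v_{x,y}=v_{y,x}^*$. From $hh^*=1-WW^*$ we get
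$$\|h_{y,x}-v_{y,x}\|_2\le\|W_{y,x}\|_2,\qquad\Delta_1(h_{y,x}^{-1}-v_{y,x}^*)\le2\|W_{y,x}\|_2.$$
Replace the three factors on the right of (8) by their polar factors, starting with the middle one. This gives
$$\Delta_1(1-v_{y,x}v_{y,z}^*v_{x,z})\le2\|W_{y,x}\|_2+2\|W_{y,z}\|_2+\|W_{z,x}\|_2.$$
Put $U=v_{x,z}v_{y,x}$. By (F3), $\mathbb E\|v_{y,z}-U\|_2^2\le(10\omega)^2$. By (9), it follows that
$$\mathbb E\|h[yz^{-1}]-U\|_2^2\le(11\omega+2\sqrt\delta)^2.$$

The function $\psi(g)=\mathbb E_{x,z}v_{x,gz}v_{x,z}^*$ is positive definite, and $\psi(e)=1$. Applying (3) to $S^{1/2}\psi S^{1/2}$ gives
$$\begin{aligned}
\operatorname{Tr}\Lambda&\le\mathbb E\big(n-\operatorname{Re}\operatorname{Tr}h[yz^{-1}]U^*\big)\\
&=\tfrac12\mathbb E\|h[yz^{-1}]-U\|_2^2+\tfrac12\mathbb E\|W[g]\|_2^2\\
&\le122\omega^2+8\delta.
\end{aligned}$$
Since $122\cdot6\lambda<1$, combining this with (10) and (9) yields
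$$\operatorname{Tr}\Lambda\lesssim\delta,\qquad\mathbb E\|W[g]\|_2^2\lesssim\delta. \tag{11}$$

**Step 5: conclusion.** On $L^2(G;\mathbb C^n)$ define
$$(\mathcal T\eta)(x)=(1-\Lambda)^{-1}\mathbb E_gh[g]\eta(gx).$$
By (4), $\mathcal T$ fixes the functions $x\mapsto S^{-1/2}Z\pi(x)\zeta$ for $\zeta\in H$. These form a space of dimension $\dim H$. Hence
$$\dim H\le\|\mathcal T\|_2^2=\mathbb E\|(1-\Lambda)^{-1}h[g]\|_2^2\le n+3\operatorname{Tr}\Lambda.$$
Pad $\pi$ with trivial summands, and $Z$ with zeros, to dimension $m=\max(n,\dim H)$. Then $m-n\lesssim\delta$.

By (11),
$$N_{2t}(S)\le\tfrac2\lambda\operatorname{Tr}\Lambda\lesssim\delta,\qquad\mathbb EN_2(h[g]^{-1})\le\tfrac43\mathbb E\|W[g]\|_2^2\lesssim\delta.$$
Since $f(g)-\varphi(g)=S^{1/2}h[g]^{-1}S^{1/2}$, (F1) gives $\mathbb EN_{4t}(f(g)-\varphi(g))\lesssim\delta$.

Write $Z=(1-S)^{1/2}V$ with $VV^*=1$. Then $N_{2t}(Z-V)\le N_{2t}(S)$, so
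$$\mathbb EN_{8t}(f(g)-V\pi(g)V^*)\lesssim\delta.$$
Choose coordinates in which $V$ is the projection onto the first $n$ coordinates. The remaining rows and columns contribute rank at most $2(m-n)$. So $d_{8t}(f,\pi)\lesssim\delta$. ∎

## 4. Almost intertwiners

**Lemma 2.** *Let $\sigma,\rho$ be representations on $H_1,H_2$. Let $X:H_1\to H_2$, $t>0$ and $R=\mathbb E_gN_t(\rho(g)X-X\sigma(g))$. There is an intertwiner $X'$ with $N_{20t}(X-X')\le66R$.*

*Proof.* Rescale so that $t=1/10$. Put $X_g=\rho(g)X\sigma(g)^*$ and $k_g=N_t(X_g-X)$. We identify Hermitian forms on $H_1\oplus H_2$ with matrices. Let
$$A_g(u,v)=|u|^2+|v-X_gu|^2,\qquad A=A_e.$$
The $A_g$ are the conjugates of $A$ under $\sigma\oplus\rho$. With $\kappa=1.21$, we have $\kappa^{-1}A\le A_g\le\kappa A$ on a subspace of codimension at most $k_g$.

Let $B$ minimize $\log\det(A+B)-\frac12\log\det B$ over positive definite $B$ commuting with $\sigma\oplus\rho$. A minimizer exists, because this function tends to infinity when an eigenvalue of $B$ tends to $0$ or $\infty$. Stationarity gives $\mathbb E_g(A_g+B)^{-1}=\frac12B^{-1}$. So the positive contractions
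$$K_g=B^{1/2}(A_g+B)^{-1}B^{1/2}$$
have mean $\frac12$.

For positive definite $M,M'$, simultaneous diagonalization by congruence shows that $M'-M$ and $M^{-1}-M'^{-1}$ have equally many negative eigenvalues. Hence each of $K_g-K_e/\kappa$ and $K_e-K_g/\kappa$ has at most $k_g$ negative eigenvalues, all at least $-1$. Its trace against any orthogonal projection is therefore at least $-k_g$.

Apply this to the spectral projections of $K_e$ for $(\frac23,1]$ and $[0,\frac13)$, of ranks $m_+$ and $m_-$. Averaging over $g$ gives
$$\Big(\frac2{3\kappa}-\frac12\Big)m_+\le R,\qquad\Big(\frac1{2\kappa}-\frac13\Big)m_-\le R.$$
Thus $m_++m_-\le33R$. So $B/2\le A\le2B$ on a subspace $E$ of codimension at most $33R$.

In block notation, $X'=-B_{22}^{-1}B_{21}$ is an intertwiner. Completing the square gives $B(u,v)\ge B(0,v-X'u)$. Put $w=(X-X')u$. For $u$ in a subspace of codimension at most $66R$, both $(u,Xu)$ and $(0,w)$ lie in $E$. For such $u$,
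$$|w|^2=A(0,w)\le2B(0,w)\le2B(u,Xu)\le4A(u,Xu)=4|u|^2.$$
Hence $N_2(X-X')\le66R$. ∎

**Lemma 3** (reducing the dimension). *Let $f:G\to U(n)$, let $\pi$ be a representation on $H$, and let $V:\mathbb C^n\to H$ be an isometry. Suppose $0<t\le1/100$, and put $R=\mathbb E_xN_t(\pi(x)V-Vf(x))$. There is a representation $\rho$ of dimension $m\ge n$ with $m-n\lesssim R$ and $d_{161t}(f,\rho)\lesssim R$.*

*Proof.* The projection $P=VV^*$ satisfies $\mathbb EN_{2t}(\pi(x)P\pi(x)^*-P)\le2R$. Lemma 2 gives $X$ commuting with $\pi$ such that $k:=N_{40t}(X-P)\lesssim R$. By (F1), $s_i(X)>\frac12$ for $i\le n-k$, and $s_i(X)\le40t$ for $i>n+k$.

Let $Q$ be the spectral projection of $XX^*$ for $(\frac14,\infty)$. It commutes with $\pi$, and $|\operatorname{rk}Q-n|\le k$. Also $N_{40t}((1-Q)X)\le2k$, so $N_{80t}((1-Q)V)\le3k$.

Let $\rho$ be the restriction of $\pi$ to $QH$, padded to dimension $m=\max(n,\operatorname{rk}Q)$. Write $QV=V'|QV|$, where $V'$ is an isometry into the padded space. Since $|QV|^2+|(1-Q)V|^2=1$, we have $N_{80t}(V'-QV)\le3k$. Therefore
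$$\mathbb EN_{161t}(\rho(x)V'-V'f(x))\le R+6k.$$
Choose coordinates making $V'$ the standard inclusion. The other $m-n$ columns add rank at most $k$. ∎

**Lemma 4** (alignment). *Let $\sigma,\rho$ be representations of dimensions $m,m'$. Let $0<T<1/20$ and $R=d_T(\sigma,\rho)+|m-m'|$. There is a representation $\sigma'$ of dimension $m$ with $\max_x\|\sigma'(x)-\sigma(x)\|\le80T$ and $d_0(\sigma',\rho)\le700R$.*

*Proof.* Pad to a common size and apply Lemma 2 to the identity matrix. We get $X$ with $\rho(x)X=X\sigma(x)$ and $k:=N_{20T}(X-1)\le66R$. All but at most $2k$ singular values of $X$ are within $20T$ of $1$. So the partial isometry $V$ in its polar decomposition is an intertwiner with $\dim\ker V\le k$ and $N_{40T}(V-1)\le3k$.

Choose $U_0\in U(m)$ agreeing with $V$ on
$$\{v\in\mathbb C^m:\ v\perp\ker V,\ Vv\in\mathbb C^m\}.$$
After padding, $\operatorname{rk}(U_0-V)\le k+2R$. By (F2), there is $U\in U(m)$ with $\|U-1\|\le40T$ and $\operatorname{rk}(U-U_0)\le4k+2R$. Then
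$$\operatorname{rk}(\rho(x)U-U\sigma(x))\le2(5k+4R)\le700R.$$
Take $\sigma'=U\sigma U^*$. ∎

## 5. Proof of Theorem A

The bound in Proposition 1 still depends on the singular values of $\partial f$ below $t$. We first remove that dependence.

**Proposition 5.** *There is an absolute $C_0\ge1$ with the following property. For $f:G\to U(n)$ and $0\le t\le c_0:=10^{-3}$, there is a representation $\rho$ of dimension $m$ with $0\le m-n\le C_0r_f(t)$ and $d_{C_0t}(f,\rho)\le C_0r_f(t)$.*

*Proof.* Suppose first that $t>0$, and write $r=r_f(t)$.

*A starting point.* Let $\pi$ be right translation on $L^2(G;\mathbb C^n)$, and define an isometry by $(Vv)(y)=f(y)v$. For $A_x=\pi(x)V-Vf(x)$, we have
$$A_x^*A_x=\mathbb E_y\,\partial f(y,x)^*\partial f(y,x)\le t^2+B_x,$$
where $B_x\ge0$ and $\mathbb E\operatorname{Tr}B_x\le4r$. Hence $\mathbb EN_{2c_0}(A_x)\lesssim r$. Lemma 3 gives a representation $\rho$ with $d_{1/2}(f,\rho)\le Kr$. Here $K$ is absolute, and we take $K\ge\max(1,2C_1)$.

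*An improvement step.* Suppose $d_T(f,\rho)\le Kr$ with $t\le T\le\frac12$. We construct a representation $\rho''$ with
$$d_{T'}(f,\rho'')\le Kr,\qquad T'=3t+9\sqrt{7500KTt}. \tag{12}$$

Pad $f$ and $\rho$ to the same size. By (F2), there is a unitary-valued $f_1$ with $d_0(f,f_1)\le Kr$ and $\|f_1-\rho\|\le T$ everywhere. Then $\|\partial f_1\|\le3T$ and $r_{f_1}(t)\le4Kr$. The matrix $Y=\mathbb E_yf_1(y)\rho(y)^*$ satisfies $\|Y-1\|\le\frac12$ and
$$f_1(x)Y-Y\rho(x)=-\mathbb E_y\,\partial f_1(x,y)\rho(y)^*.$$

Let $U$ be the unitary polar factor of $Y$. We use Li's theorem [L]: in every unitarily invariant norm, the distance between the unitary polar factors of invertible matrices $A,B$ is at most $2/(s_{\min}(A)+s_{\min}(B))$ times the distance between $A$ and $B$. Apply it to $f_1(x)Y$ and $Y\rho(x)$ in the Ky Fan norms $s_1+\dots+s_k$. The function
$$\Theta_t(A)=\sum_i(s_i(A)-t)_+=\max_{k\ge0}\big(s_1(A)+\dots+s_k(A)-kt\big)$$
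is convex, so
$$\mathbb E_x\Theta_{2t}(f_1(x)U-U\rho(x))\le2\,\mathbb E_{x,y}\Theta_t(\partial f_1(x,y))\le24KrT.$$
Since $N_{3t}\le\Theta_{2t}/t$, the representation $\rho'=U\rho U^*$ satisfies $d_{3t}(f,\rho')\le25KrT/t$.

By (F2) again, there is a unitary-valued $f_2$ with $\|f_2-f\|\le3t$ everywhere and $d_0(f_2,\rho')\le25KrT/t$. Thus $r_{f_2}(10t)\le r$ and $r_{f_2}(0)\le75KrT/t$. With $s^2=7500KTt$, we get
$$\mathbb E\Delta_s(\partial f_2)^2\le r+(10t/s)^2\cdot75KrT/t=2r.$$
Proposition 1, applied to $f_2$ at scale $s$, gives (12).

*Iteration.* We have $t\le T'\le T/2$ as long as $T/t$ exceeds an absolute constant. After finitely many steps we therefore reach $d_T(f,\rho)\le Kr$ with $T\lesssim t$. If $T\le1/100$, Lemma 3 with the standard inclusion restores the dimension bound. Otherwise $t\gtrsim1$, and the starting representation already has the required properties.

Finally, $r_f$ is constant on some interval $[0,\epsilon]$. For $t=0$, take a convergent subsequence, of fixed dimension, of the representations obtained as $t\downarrow0$. The conclusion passes to the limit because each $N_s$ is lower semicontinuous. ∎

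**Proof of Theorem A.** Write $r=r_f$. Let $c_1=\min(c_0,1/(50C_0))$ and $\mathcal D=\{0\}\cup\{2^{-i}c_1:i\ge0\}$.

Set $t_{-1}=2c_1$. While $t_{j-1}>0$, put $R_j=r(t_{j-1}/2)$, and let $t_j$ be the least element of $\mathcal D$ with $r(t_j)\le1400R_j$. It exists because $r$ is constant near $0$. Then $t_j\le t_{j-1}/2$, and $R_{j+1}>1400R_j$ whenever $t_j>0$. As $r$ takes finitely many values, the process ends with some $t_J=0$.

Put $B=1400C_0$ and $A=2802B$. Proposition 5 gives representations $\rho_j$ with dimensions in $[n,n+BR_j]$ and $d_{C_0t_j}(f,\rho_j)\le BR_j$. We construct representations $\sigma_j$, all of the same dimension as $\sigma_0=\rho_0$, such that
$$d_{C_0t_j}(f,\sigma_j)\le AR_j,\qquad\max_x\|\sigma_{j+1}(x)-\sigma_j(x)\|\le160C_0t_j.$$

Given $\sigma_j$, apply Lemma 4 to $\sigma_j$ and $\rho_{j+1}$ with $T=2C_0t_j$. The quantity $R$ there is at most $AR_j+2BR_{j+1}$. So the resulting $\sigma_{j+1}$ satisfies
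$$d_{C_0t_{j+1}}(f,\sigma_{j+1})\le BR_{j+1}+700(AR_j+2BR_{j+1})\le AR_{j+1}.$$

Let $\rho=\sigma_J$. Its dimension is at most $n+Br(c_1)$. Summing a geometric series gives $\|\rho-\sigma_j\|\le320C_0t_j$ everywhere.

For $t\in\mathcal D$, take the least $j$ with $t_j\le t$. Then $t\le t_{j-1}/2$, so
$$d_{321C_0t}(f,\rho)\le AR_j\le Ar(t).$$
Any other $t<c_1$ can be rounded up to an element of $\mathcal D$ at the cost of a factor $2$. For $t>c_1$ the assertion is trivial once $C\ge2/c_1$. ∎

**Proof of the Corollary.** The identity
$$(f(x)-\rho(x))\rho(y)=(f(xy)-\rho(xy))-f(x)(f(y)-\rho(y))-\partial f(x,y) \tag{13}$$
gives, after averaging over $y$,
$$N_{C't}(f(x)-\rho(x))\le2Cr_f(t)+\mathbb E_yN_t(\partial f(x,y)).$$
Taking $t=\varepsilon$ proves part 2, and taking $t=0$ proves the case $p=0$ of part 1. For $p>0$, integrate using $\|A\|_p^p=\int_0^\infty pt^{p-1}N_t(A)\,dt$. The dimension bound follows from $r_f(1/C)\le C^p\delta$. ∎

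## 6. Proof of Theorem B

Let $V=\mathbb F^n$. On subspaces we use the metric $d(A,B)=\dim A+\dim B-2\dim(A\cap B)$. Given an exact sequence $0\to E'\to E\to E''\to0$ and $A\subseteq E$, let $A'$ be the preimage of $A$ in $E'$, and $A''$ its image in $E''$. Then
$$d(A',B')+d(A'',B'')\le d(A,B). \tag{14}$$
Indeed, $\dim A=\dim A'+\dim A''$, $(A\cap B)'=A'\cap B'$ and $(A\cap B)''\subseteq A''\cap B''$.

Fix an irrational $\theta\in(\frac13,\frac23)$. Call a family $(A_x)_{x\in G}$ of subspaces of a finite-dimensional space $H$

- *thin* if $\mathbb E\dim(A_x\cap A)\le\theta\dim A$ for every subspace $A\subseteq H$;
- *thick* if $\mathbb E\dim((A_x+A)/A)\ge\theta\dim(H/A)$ for every subspace $A\subseteq H$.

The averages are rational, so these inequalities are strict unless the right side is zero. Thinness passes to subspaces of $H$, and thickness passes to quotients. Both pass to direct sums: filter a subspace or quotient of $H\oplus H'$ using $H$, and apply the inequality to the two pieces.

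A *model* $X$ is a finite-dimensional space $H$ with subspaces $L_x\subseteq H\oplus V$, for $x\in G$, such that the family $K_x=L_x\cap H$ is thin and the family $D_x=\operatorname{pr}_HL_x$ is thick. Define
$$\gamma(X)=\mathbb E_{x,y}\,d\big(L_x,(1\oplus f(xy^{-1}))L_y\big),\qquad\Phi(X)=6\gamma(X)-\dim H.$$
We will find a canonical minimizer of $\Phi$, on which $G$ then acts.

**Step 1: minimizers exist.** Put $\nu=\mathbb E\dim K_x$ and $\mu=\mathbb E\operatorname{codim}D_x$. By (14), thinness and thickness,
$$\gamma\ge\mathbb E\,d(K_x,K_y)\ge2(1-\theta)\nu,\qquad\gamma\ge\mathbb E\,d(D_x,D_y)\ge2\theta\mu.$$
So $\nu,\mu\le\frac32\gamma$. Since $\dim D_x\le\dim L_x\le\dim K_x+n$, we get $\dim H\le n+3\gamma$ and $\Phi\ge3\gamma-n$. As $\Phi$ takes values in $|G|^{-2}\mathbb Z$, it attains its minimum.

The model with $H=V$ and $L_x$ the graph of $f(x)$ has $\gamma=2r$ and $\Phi=12r-n$. Hence every minimizer satisfies
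$$\gamma\le4r,\qquad n-12r+6\gamma\le\dim H\le n+12r. \tag{15}$$

**Step 2: morphisms.** A *morphism* $X\to X'$ is a linear map $\phi:H\to H'$ with $(\phi\oplus1)L_x\subseteq L'_x$ for all $x$.

There is at most one morphism $X\to X'$. Indeed, if $\phi,\psi$ are morphisms, then $(\phi-\psi)D_x\subseteq K'_x$. For $I=\operatorname{im}(\phi-\psi)$, this gives
$$\theta\dim I\le\mathbb E\dim(\phi-\psi)D_x\le\mathbb E\dim(K'_x\cap I)\le\theta\dim I.$$
So $I=0$ by irrationality.

Put $\deg X=\mathbb E\dim L_x-\theta\dim H$. For a morphism $\phi$, the map $L_x\to L'_x$ has kernel $K_x\cap\ker\phi$. Its cokernel surjects onto $(D'_x+\operatorname{im}\phi)/\operatorname{im}\phi$. Thus
$$\mathbb E(\dim L'_x-\dim L_x)\ge\theta(\dim\operatorname{coker}\phi-\dim\ker\phi),$$
which says that $\deg X\le\deg X'$. The inequality is strict unless $\phi$ is bijective. If $\phi$ is bijective, equality forces $(\phi\oplus1)L_x=L'_x$ for all $x$. So a morphism between models of equal degree is an isomorphism.

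**Step 3: any two minimizers receive morphisms from a common minimizer.** Given models $X,X'$, let
$$T_x=\{(h,h'):\ (h,v)\in L_x\text{ and }(h',v)\in L'_x\text{ for some }v\}.$$
Choose $R\subseteq H\oplus H'$ maximizing $\mathbb E\dim(T_x\cap R)-\theta\dim R$, and put $Q=(H\oplus H')/R$. Consider the exact sequence
$$0\to R\oplus V\to(H\oplus V)\oplus(H'\oplus V)\to Q\oplus V\to0$$
with maps $((h,h'),v)\mapsto(h,v,h',v)$ and $(h,v,h',v')\mapsto((h,h')+R,\ v-v')$. Both maps commute with the action of $GL(V)$. Let $X^\wedge$ and $X^\vee$ consist of the preimages and the images of the spaces $L_x\oplus L'_x$. Then
$$K^\wedge_x=(K_x\oplus K'_x)\cap R,\qquad D^\wedge_x=T_x\cap R,$$
$$K^\vee_x=(T_x+R)/R,\qquad D^\vee_x=((D_x\oplus D'_x)+R)/R.$$

By the closure properties above, $K^\wedge$ is thin and $D^\vee$ is thick. For $A\subseteq R\subseteq A'$, the choice of $R$ gives
$$\mathbb E\big(\dim(T_x\cap R)-\dim(T_x\cap A)\big)\ge\theta\dim(R/A),$$
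$$\mathbb E\big(\dim(T_x\cap A')-\dim(T_x\cap R)\big)\le\theta\dim(A'/R).$$
These say exactly that $D^\wedge$ is thick and $K^\vee$ is thin. So $X^\wedge$ and $X^\vee$ are models. By (14),
$$\Phi(X^\wedge)+\Phi(X^\vee)\le\Phi(X)+\Phi(X').$$
If $X$ and $X'$ are minimizers, then so is $X^\wedge$. The coordinate projections of $R$ are morphisms from $X^\wedge$ to $X$ and $X'$.

**Step 4: the representation.** By (15), the degree takes finitely many values on minimizers. Let $X$ be a minimizer of least degree. By Steps 2 and 3, it is unique up to a unique isomorphism.

For each $g$, the translate $(H,(L_{xg})_x)$ is also a minimizer of least degree. So there is a unique $\rho(g)\in GL(H)$ with $(\rho(g)\oplus1)L_{xg}=L_x$ for all $x$. Uniqueness gives $\rho(gg')=\rho(g)\rho(g')$. Writing $L=L_e$, we have $L_x=(\rho(x)^{-1}\oplus1)L$. Therefore $\dim K_e=\nu$, $\operatorname{codim}D_e=\mu$, and
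$$\gamma=\mathbb E_g\,d\big(L,(\rho(g)\oplus f(g))L\big).$$

Let $H_0$ be a complement of $K_e$ in $D_e$, of dimension $q=\dim H-\mu-\nu$. Then $L$ contains the graph of an injective linear map $H_0\to V$. Pad $H$ and $V$ to dimension $m=\max(n,\dim H)$, and extend this map to an isomorphism. Identify the two spaces by it, and let $\Gamma$ be its graph.

By (15) and $\nu,\mu\le\frac32\gamma$, both $m-q$ and $n+\nu-q$ are at most $12r$. Since $\dim L\le n+\nu$, we get $d(\Gamma,L)\le24r$. Hence
$$2\,\mathbb E\operatorname{rk}(f(g)-\rho(g))=\mathbb E\,d\big(\Gamma,(\rho(g)\oplus f(g))\Gamma\big)\le\gamma+48r\le52r.$$
The pointwise bound follows by taking ranks in (13) and averaging over $y$. ∎

## 7. Proof of Theorem C

**The lower bound.** On $L^2(G;\mathbb C^n)$, let $\pi$ be right translation, let $\epsilon\eta=\eta(e)$, and let $(T\eta)(x)=\mathbb E_yf(xy^{-1})\eta(y)$. Then $T$ is a contraction commuting with $\pi$. The eigenvalues $a_i\in[0,1]$ of $T^*T$ satisfy
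$$\sum a_i=\mathbb E\|f(x)\|_2^2\le n,\qquad\sum a_i^2=\|f\|_{U^2}^4\ge cn.$$

Let $I=\{i:a_i\ge c/2\}$, $m=|I|$ and $b=\sum_{i\in I}a_i^2$. Then $cn\le b+\frac c2(n-b)$, so $m\ge b\ge cn/(2-c)$. For $i\in I$ we have $a_i^2\le(1+\frac c2)a_i-\frac c2$. Hence $cn\le(1+\frac c2)n-\frac c2m$, so $m\le(2-c)n/c$.

Let $E$ be the spectral projection of $T^*T$ corresponding to $I$. Let $P$, $V$ and $U$ be the restrictions of $\pi$, $\epsilon T$ and $\epsilon|T|$ to its range. Both $V$ and $U$ are contractions, because $\epsilon TT^*\epsilon^*=\mathbb Eff^*$ and $\epsilon T^*T\epsilon^*=\mathbb Ef^*f$. The operator $TE|T|$ is convolution with
$$g\mapsto\epsilon\pi(g)TE|T|\epsilon^*=VP(g)U^*.$$
Therefore
$$\mathbb E_g\langle f(g),VP(g)U^*\rangle=\operatorname{Tr}\big(T(TE|T|)^*\big)=\sum_{i\in I}a_i^{3/2}\ge\max\{(c/2)^{3/2}m,\ b\}.$$
As in [GH], every contraction is a convex combination of partial unitaries. So $U$ and then $V$ can be replaced by partial unitaries without decreasing the modulus of the correlation.

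**Optimality.** Let $G=S_{d+1}$, $f_0(x)=\exp(2\pi i\,x(1)/(d+1))$ and $f=f_0I_n$. Then $f_0$ is a matrix coefficient of the $d$-dimensional standard representation $\sigma$.

By Schur orthogonality, $\mathbb Ef_0(x)\tau(x)^*$ vanishes for irreducible $\tau\not\cong\sigma$ and has rank one for $\tau=\sigma$. By Parseval's identity, its nonzero singular value is $d^{-1/2}$. Thus $\|f\|_{U^2}^4=nd\cdot d^{-2}=cn$.

A representation $P$ of dimension $m$ contains at most $m/d$ copies of $\sigma$. So, for all contractions $U,V$,
$$|\mathbb E\langle f(x),VP(x)U^*\rangle|\le\|\mathbb Ef_0(x)P(x)^*\|_1\le\frac md\,d^{-1/2}=c^{3/2}m.\qquad∎$$
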